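\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\PaB}{\mathrm{PaB}}
\newcommand{\GT}{\mathrm{GT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Formality of the little disks operad via overlapping cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boavida de Brito and Horel that the chains on the little $n$-disks operad are $(n-1)(p-2)$-formal over $\FF_p$ and formal over $\QQ$. An explicit construction with overlapping cubes turns the Grothendieck-Teichm\"uller action on braids into a strict action on a chain model of $E_n$. The same model improves the range of relative formality.
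\end{abstract}
\maketitle

In characteristic zero, the chains on the little disks operad $E_n$ can be recovered from their homology. This is due to Tamarkin \cite{Ta} in dimension two, and to Kontsevich \cite{Ko} and Lambrechts-Voli\'c \cite{LV} in general; see \cite{GNPR,FW} for rational coefficients. Modulo $p$ the statement fails for $n\geq2$, but it survives in a range of degrees. Cirici and Horel \cite{CH} proved this for $n=2$, and Boavida de Brito and Horel \cite{BH} for all $n$. The purpose of this note is to give a simpler proof of their theorem.

\begin{thma}
Let $n\geq 1$. The dg-operad $C_*(E_n,\FF_p)$ is $(n-1)(p-2)$-formal for every prime $p$, and the dg-operad $C_*(E_n,\QQ)$ is formal.
\end{thma}

Call a map an \emph{$N$-equivalence} if it is bijective on $H_j$ for all $j\leq N$. A dg-operad, or a map of dg-operads, is \emph{$N$-formal} if a zig-zag of $N$-equivalences joins it to its homology, and \emph{formal} if this holds with $N=\infty$. Our operads are symmetric and have operations in all arities, including zero.

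The proof also gives a relative statement.

\begin{thmb}
Let $n\geq1$ and $c\geq2$. The standard inclusion $C_*(E_n)\to C_*(E_{n+c})$ is formal over $\QQ$. Over $\FF_p$, it is $(n-1)(p-2)$-formal if $n\geq 2$, and $c(p-2)$-formal if $n=1$.
\end{thmb}

For the history of the characteristic zero case, see \cite{LV,TW,FW}. Over $\FF_p$, the range obtained in \cite{BH} is $\gcd(n-1,c)(p-2)$. The authors ask there whether it can be improved when $n-1$ does not divide $c$, and Theorem B shows that it can. We do not treat their results on Hopf cooperads and on cochain algebras.

\subsection*{Our approach}
Formality will come from an automorphism whose eigenvalues separate the homological degrees. This principle is Sullivan's \cite{Su}. It was extended to operads in \cite{GNPR}, applied to $E_2$ by Petersen \cite{Pe}, and adapted to $\FF_p$ in \cite{CH}. From \cite{BH} we take the idea of letting the Grothendieck-Teichm\"uller group $\GT_\kk$, for $\kk=\QQ$ or $\FF_p$, act on the second factor of $\RR^n=\RR^{n-2}\times\RR^2$.

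The difficulty is to make sense of that action. In \cite{BH}, and again in \cite{BCH}, this is done with the additivity theorem for configuration categories \cite{BW2}. The operad must then be reconstructed from its configuration category \cite{BW1}, the tensor product must be completed in a localized category of pro-spaces, and the resulting $\infty$-operads must be rectified. We use none of these steps. Instead we write down an operad on which the group acts.

\begin{thmc}
Let $n\geq2$. There is a dg-operad $A$, quasi-isomorphic to $C_*(E_n,\kk)$, on which $\GT_\kk$ acts by strict automorphisms. An element with cyclotomic character $u\in\kk^\times$ acts on $H_{m(n-1)}(A)$ as multiplication by $u^m$.
\end{thmc}

To an operad $P$ we attach an operad $P^{[d]}$. An operation of $P^{[d]}$ is a family of little $d$-cubes that are allowed to overlap, together with a compatible choice of an operation of $P$ for each set of pairwise overlapping cubes. The equivalence $E_2^{[d]}\simeq E_{d+2}$ is just the theorem on small simplices. The main point is that the homology of $P^{[d]}$ only involves \emph{products} of the spaces of $P$. Indeed, cubes can be shrunk to their centres, and coincidence of points is a transitive relation. So we are free to replace $E_2$ by the completed operad of braids. Since the resulting action is strict, linear algebra finishes the proof.

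Covering the little cubes by sets that record which pairs are separated in which directions is an idea that goes back to Berger \cite{Be}. The operad $P^{[d]}$ serves as a substitute for the tensor product $P\otimes E_d$ of \cite{Du,BM}; we have not seen it elsewhere, and we need no comparison between the two. Apart from textbook material, we quote three classical facts, all of which are also inputs to \cite{BH}: the braid model of $E_2$, the surjectivity of the cyclotomic character, and Cohen's computation of $H_*(E_n)$. They are Theorems \ref{thm:pab}, \ref{thm:gt} and \ref{thm:cohen}.

\section{Overlapping cubes}\label{sec:cubes}

From now on $\kk$ is $\QQ$ or $\FF_p$, and chains have coefficients in $\kk$. We identify a space with its singular simplicial set, and a simplicial vector space with its unnormalized chain complex. The shuffle map makes an operad in simplicial vector spaces into a dg-operad.

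Operads are indexed by finite sets. An operad $P$ is \emph{unitary} if $P(\emptyset)$ is a point. Inserting this point into the inputs outside a subset $K\subset S$ then defines a restriction map $P(S)\to P(K)$.

For $d\geq0$, let $M_d$ be the monoid of embeddings of $[-1,1]^d$ into itself of the form $(t_l)\mapsto(a_lt_l+b_l)$ with all $a_l>0$. We call them cubes. The spaces $M_d^S$ form an operad, and our model for $E_d$ is the suboperad of families of pairwise disjoint closed cubes. We have $M_{d+c}=M_d\times M_c$, and the standard inclusion $E_d\to E_{d+c}$ is the product with the identity of $M_c$.

\subsection{The construction}
Graphs on a finite set $S$ are simple and are ordered by inclusion of edge sets. For such a graph $G$, let $U_G\subset M_d^S$ be the open set of families in which two cubes may meet only if they are joined by an edge of $G$. For a singular simplex $s$ of $M_d^S$, let $G_s$ be the smallest graph $G$ such that $s$ lies in $U_G$. Thus $ij$ is an edge of $G_s$ when the cubes $s_i$ and $s_j$ meet at some value of the parameter.

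A \emph{clique} is a set, possibly empty, of pairwise adjacent vertices. For a unitary simplicial operad $P$, put
\[
P(G)=\lim_{K\text{ a clique of }G}P(K).
\]
This is the ordinary limit: its simplices are the families $(x_K)$ that are compatible with restriction. It is contravariant in $G$. We call $G$ a \emph{cluster graph} if its components $S_1,\dots,S_k$ are cliques. In that case
\begin{equation}\label{eq:cluster}
P(G)=P(S_1)\times\dots\times P(S_k).
\end{equation}

\begin{defn}
An $m$-simplex of $P^{[d]}(S)$ is a pair $(s,x)$, where $s$ is an $m$-simplex of $M_d^S$ and $x\in P(G_s)_m$. A simplicial operator $\theta$ acts on both entries and then restricts $\theta^*x$ along $G_{\theta^*s}\subset G_s$.
\end{defn}

To compose $(s,x)\in P^{[d]}(S)_m$ and $(t,y)\in P^{[d]}(T)_m$ at $i\in S$, let $K$ be a clique of $G_{s\circ_it}$. Put $K''=K\cap T$, and let $K'\subset S$ be the image of $K$ under the map collapsing $T$ to $i$. Then $K''$ is a clique of $G_t$, because $s_i$ is injective. Also $K'$ is a clique of $G_s$, because a cube that meets a subcube of $s_i$ meets $s_i$. Set
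\begin{equation}\label{eq:comp}
(s,x)\circ_i(t,y)=(s\circ_it,z),\qquad
z_K=\begin{cases}x_{K'}\circ_i y_{K''}&\text{if }K''\neq\emptyset,\\ x_{K'}&\text{if }K''=\emptyset.\end{cases}
\end{equation}
The $z_K$ are compatible with restriction by associativity in $P$. Compatibility with simplicial operators and the operad axioms are checked one clique at a time, where they are the same statements for $P$. So $P^{[d]}$ is a simplicial operad, functorial in $P$.

If $s$ lies in $E_d(S)$, then $G_s$ has no edges, and we can take $x$ to be the unit of $P$ at each vertex. This gives a map of operads $E_d\to P^{[d]}$, natural in $P$.

\begin{prop}\label{prop:add}
There is an inclusion of operads $E_2^{[d]}\subset E_{d+2}$, compatible with the maps from $E_d$, which is an isomorphism on homology.
\end{prop}

\begin{proof}
An element of $E_2(G_s)_m$ is determined by its values on the vertices. It is therefore a simplex $x$ of $M_2^S$ such that $G_x$ and $G_s$ have no edge in common, and \eqref{eq:comp} is the usual composition of cubes. So $E_2^{[d]}(S)$ consists of the simplices of $M_d^S\times M_2^S$ that lie in one of the open sets $U_G\times U_{G^c}$, where $G^c$ is the complementary graph. Two cubes in $M_d\times M_2$ are disjoint exactly when they are disjoint in one of the two factors. Hence the union of these open sets is $E_{d+2}(S)$, and the theorem on small simplices \cite[Proposition 2.21]{Ha} applies.
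\end{proof}

\subsection{Invariance}
Let $L$ be a contravariant functor from graphs on $S$ to simplicial vector spaces. Define a simplicial vector space by
\[
L^{[d]}_m=\bigoplus_{s\colon\Delta^m\to M_d^S}L(G_s)_m,
\]
with simplicial operators as before. For $L(G)=C_*(P(G))$, this is $C_*(P^{[d]}(S))$.

\begin{prop}\label{prop:inv}
If a natural transformation $L\to L'$ is a quasi-isomorphism on every cluster graph, then $L^{[d]}\to L'^{[d]}$ is a quasi-isomorphism.
\end{prop}

We deduce this from a lemma on the simplicial vector spaces
\[
Q_G=C_*(U_G)\Big/\sum_{H\subsetneq G}C_*(U_H).
\]
Note that the simplices $s$ with $G_s=G$ form a basis of $Q_G$.

\begin{lem}\label{lem:acyclic}
If $G$ is not a cluster graph, then $Q_G$ is acyclic.
\end{lem}

\begin{proof}
Let $V_G$ be the space of $S$-tuples of points of $(-1,1)^d$ in which two points may coincide only if they are joined by an edge of $G$. Define $Q'_G$ from these spaces in the same way as $Q_G$.

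Taking centres gives maps $U_G\to V_G$, compatible with inclusions of graphs, and each is a homotopy equivalence. Indeed, cubes with a sufficiently small half-width $\varepsilon$, depending continuously on the centres, define a section. We deform $U_G$ onto this section by shrinking each half-width $a$ to $\min(a,\varepsilon)$ and then enlarging it to $\varepsilon$.

Filter $C_*(U_G)$ and $C_*(V_G)$ by the number of edges. The map on associated graded objects is the sum of the maps $Q_H\to Q'_H$ for $H\subset G$. By induction on $G$ and the five lemma, every $Q_G\to Q'_G$ is a quasi-isomorphism.

Now every point of $V_G$ lies in $V_H$ for a cluster graph $H\subset G$, namely its graph of coincidences. If $G$ is not a cluster graph, the open sets $V_H$ with $H\subsetneq G$ therefore cover $V_G$. Then $Q'_G$ is acyclic by the theorem on small simplices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
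Filter $L^{[d]}$ by the number of edges of $G_s$. The filtration is finite, and the associated graded object is $\bigoplus_G Q_G\otimes L(G)$, with the degreewise tensor product. By the Eilenberg-Zilber and K\"unneth theorems, its homology is naturally $\bigoplus_G H_*(Q_G)\otimes H_*(L(G))$. By the lemma, only cluster graphs contribute.
\end{proof}

\section{Completed braids}

Let $\PaB$ be the unitary operad in groupoids of parenthesized braids. The objects of $\PaB(S)$ are the parenthesized orderings of $S$, and the morphisms are the braids whose strands join equal labels. Operadic composition is cabling, and restriction deletes strands. Each $\PaB(S)$ is connected, has finitely many objects, and has pure braid groups as automorphism groups. We write $\mathrm N$ for the nerve.

\begin{thm}[{\cite[\S\S5.2, 5.3, 6.2]{Fr}}]\label{thm:pab}
The operads $E_2$ and $\mathrm N\PaB$ are joined by a zig-zag of weak equivalences of unitary simplicial operads.
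\end{thm}

Let $\pi$ be a finitely generated group and $I\subset\kk[\pi]$ its augmentation ideal. A function $\pi\to\kk$ is \emph{polynomial} if its linear extension vanishes on some $I^j$. Polynomial functions form a Hopf algebra $\OO(\pi)$, the union of the finite dimensional spaces $(\kk[\pi]/I^j)^\vee$, and $\OO(\pi\times\pi')=\OO(\pi)\otimes\OO(\pi')$. The group scheme $\widehat\pi=\Spec\OO(\pi)$ is the Malcev completion if $\kk=\QQ$. If $\kk=\FF_p$, it is the pro-$p$ completion, and $\OO(\pi)$ consists of the locally constant functions on it.

The following property, often called goodness, is known; see \cite[\S3]{BH} and the references there. We prove it in the appendix.

\begin{prop}\label{prop:good}
Let $\pi$ be a finite product of pure braid groups. Then $H_*(\pi)$ is finite dimensional, and the inclusion of the polynomial cochains $\OO(\pi^\bullet)$ into the standard cochain complex $C^\bullet(\pi,\kk)$ is a quasi-isomorphism.
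\end{prop}

In a connected groupoid, the choice of a morphism $a\to b$ identifies $\Hom(a,b)$ with $\Aut(a)$. This defines the polynomial functions on $\Hom(a,b)$, independently of the choice. Completing all morphism sets, we get a unitary operad $\widehat{\PaB}$ in affine groupoid schemes, with the same objects as $\PaB$. The group of its automorphisms that fix the objects is $\GT_\kk$. Each of them raises the full twist in $\PaB(2)$ to some power, which lies in $\QQ^\times$ or $\ZZ_p^\times$. The image of this exponent in $\kk^\times$ is the \emph{cyclotomic character}.

\begin{thm}[Drinfeld, Ihara]\label{thm:gt}
The cyclotomic character $\GT_\kk\to\kk^\times$ is surjective.
\end{thm}

For $\QQ$, this is \cite[Proposition 5.3]{Dr}. For $\FF_p$, it comes from the action of $\mathrm{Gal}(\overline\QQ/\QQ)$ on profinite braids \cite{Dr,Ih}, which descends to the pro-$p$ quotients. The formulation in terms of unitary operads is in \cite[\S11.1]{Fr} and \cite{Ho}.

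\subsection{The chain model}
Fix $n\geq2$ and put $d=n-2$. The nerve $X=\mathrm N\widehat{\PaB}$ is a unitary operad in simplicial affine schemes. Define $X(G)$ by the same limit as before. For graphs $G$ on $S$, set
\[
L_S(G)=\OO(X(G))^\vee,\qquad A(S)=L_S^{[d]},
\]
where $\OO$ denotes regular functions and ${}^\vee$ the linear dual. Formula \eqref{eq:comp} defines morphisms of schemes
\[
X(G_s)_m\times X(G_t)_m\to X(G_{s\circ_it})_m,
\]
and the functor $\OO(-)^\vee$ is lax symmetric monoidal. Hence $A$ is an operad in simplicial vector spaces. By functoriality, $\GT_\kk$ acts on it. Evaluating functions at points gives a map of operads $C_*((\mathrm N\PaB)^{[d]})\to A$.

\begin{prop}\label{prop:model}
The dg-operads $C_*(E_n)$ and $A$ are joined by a zig-zag of quasi-isomorphisms compatible with the maps from $C_*(E_d)$.
\end{prop}

\begin{proof}
The zig-zag is
\[
C_*(E_n)\longleftarrow C_*(E_2^{[d]})\longleftrightarrow C_*((\mathrm N\PaB)^{[d]})\longrightarrow A .
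\]
The left map is a quasi-isomorphism by Proposition \ref{prop:add}. The middle part is induced by Theorem \ref{thm:pab}, and consists of quasi-isomorphisms by \eqref{eq:cluster} and Proposition \ref{prop:inv}.

For the right map, Proposition \ref{prop:inv} reduces us to the map $C_*((\mathrm N\PaB)(G))\to L_S(G)$ for a cluster graph $G$. By \eqref{eq:cluster}, this is $C_*(\mathrm N\Gamma)\to\OO(\mathrm N\widehat\Gamma)^\vee$ for the connected groupoid $\Gamma=\prod_l\PaB(S_l)$. The inclusion of an automorphism group $\pi$ into $\Gamma$ is an equivalence, and remains one after completion. So we may replace $\Gamma$ by $\pi$, and Proposition \ref{prop:good} applies.
\end{proof}

\section{Weights}

Fix $\sigma\in\GT_\kk$ with cyclotomic character $u$. We first compute its effect on homology, using the following classical result.

\begin{thm}[Cohen \cite{Co}]\label{thm:cohen}
For $n\geq2$, the operad $H_*(E_n)$ is generated by its degree zero part and the bracket, which spans $H_{n-1}(E_n(2))$. In particular, it is concentrated in degrees divisible by $n-1$.
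\end{thm}

\begin{prop}\label{prop:homology}
The automorphism $\sigma$ acts on $H_{m(n-1)}(A)$ as multiplication by $u^m$.
\end{prop}

\begin{proof}
Since $\sigma$ fixes objects, it is the identity on $A$ in degree zero. It remains to consider the bracket. Let $S=\{1,2\}$, and let $e$ be the graph with one edge. The filtration by the number of edges is a short exact sequence
\[
0\to C_*(E_d(2))\to A(S)\to Q_e\otimes L_S(e)\to0 .
\]
Here $E_d(2)\simeq S^{d-1}$, which is empty if $d=0$, and $U_e=M_d^2$ is contractible. So the homology of $Q_e$ is $\kk$, in degree $d$, and $H_{d+1}(A(S))$ embeds equivariantly in $H_d(Q_e)\otimes H_1(L_S(e))$. The last factor is dual to the line of additive functions on the completed pure braid group on two strands. On this line $\sigma$ acts by $u$.
\end{proof}

Propositions \ref{prop:model} and \ref{prop:homology} prove Theorem C. Next we pass to generalized eigenspaces.

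\begin{prop}\label{prop:weights}
There are subcomplexes $A_\lambda(S)\subset A(S)$ for $\lambda\in\kk^\times$, natural in bijections of $S$, such that:
\begin{enumerate}
\item $A_\lambda\circ_iA_\mu\subset A_{\lambda\mu}$;
\item the inclusion identifies $H_*(A_\lambda)$ with the sum of the $H_{m(n-1)}(A)$ for which $u^m=\lambda$;
\item the image of $C_*(E_d)\to A$, and in particular the unit, lies in $A_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial functions on a morphism set of $\PaB$ are filtered by the finite dimensional spaces of functions vanishing on $I^j$. This filtration is determined by composition in the completed groupoid, so $\sigma$ preserves it. Thus $\sigma$ acts locally finitely on each $\OO(X(K)_m)$. It also does so on $V=\OO(X(G)_m)$, which is a quotient of $\bigotimes_K\OO(X(K)_m)$.

We therefore have a Fitting decomposition $V=V_\lambda\oplus V^\lambda$, where $\sigma-\lambda$ is locally nilpotent on $V_\lambda$ and bijective on $V^\lambda$. It is preserved by all equivariant maps. Dualizing and summing over the simplices $s$, we obtain a splitting of simplicial vector spaces $A=A_\lambda\oplus A^\lambda$.

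Since $\sigma-\lambda\mu$ is locally nilpotent on any tensor product $V_\lambda\otimes V'_\mu$, we get (1). By construction, $\sigma-\lambda$ is bijective on $A^\lambda$, and $\sigma-\mu$ is bijective on $A_\lambda$ for $\mu\neq\lambda$. The same then holds on homology, so (2) follows from Proposition \ref{prop:homology}. Finally, $X(G)$ is a point when $G$ has no edges, which gives (3).
\end{proof}

\section{Formality of $E_n$}\label{sec:absolute}

What remains is a truncation argument, which is the one used in \cite[\S5]{CH}.

\begin{proof}[Proof of Theorem A]
For $n=1$, the projection $C_*(E_1)\to H_0(E_1)$ is a quasi-isomorphism. Let $n\geq2$ and $r=n-1$. By Theorem \ref{thm:gt}, we can choose $\sigma$ so that $u$ has order $h=p-1$ if $\kk=\FF_p$, and $h=\infty$ if $\kk=\QQ$. Put $N=r(h-1)$.

For a chain complex $C$, let $\tau_jC$ be the subcomplex formed by the cycles of degree $j$ and all chains of higher degree. Define
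\[
B=\bigoplus_{0\leq w<h}B_w,\qquad B_w=\tau_{rw}A_{u^w}.
\]
Composition sends $B_v\otimes B_w$ into $\tau_{r(v+w)}A_{u^{v+w}}$. This complex is $B_{v+w}$ if $v+w<h$. Otherwise it lies in $B_{v+w-h}$, in degrees strictly above $r(v+w-h)$. So $B$ is a dg-operad with a map to $A$. This map is a quasi-isomorphism by Proposition \ref{prop:weights}(2), because $u^m=u^w$ with $m\geq0$ and $0\leq w<h$ forces $m\geq w$.

Let $\overline H$ be the quotient of the operad $H_*(A)$ by its elements of degree greater than $N$. Define a chain map $\rho\colon B\to\overline H$ as follows. On $B_w$, it sends a cycle of the lowest degree $rw$ to its class, and it vanishes in higher degrees.

Let $x\in B_v$ and $y\in B_w$ be homogeneous. If both have lowest degree and $v+w<h$, then $\rho(x\circ_iy)$ and $\rho(x)\circ_i\rho(y)$ both equal the class of $x\circ_iy$. In every other case both are zero. So $\rho$ is a map of operads. On homology it is the projection $H_*(A)\to\overline H$. Hence
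\begin{equation}\label{eq:zigzag}
A\longleftarrow B\xrightarrow{\ \rho\ }\overline H\longleftarrow H_*(A)
\end{equation}
is a zig-zag of $N$-equivalences. Proposition \ref{prop:model} completes the proof.
\end{proof}

\section{Formality of the inclusions}

\begin{proof}[Proof of Theorem B]
Apply the preceding constructions to $E_{n+c}$, so that $d=n+c-2\geq n$. The standard inclusion factors as $E_n\to E_d\to E_{n+c}$. By Proposition \ref{prop:weights}(3), the map $C_*(E_n)\to A$ lands in $A_1=B_0$, where $\rho$ vanishes in positive degrees. Thus the zig-zags of Proposition \ref{prop:model} and \eqref{eq:zigzag} are compatible with maps from $C_*(E_n)$. They join the standard inclusion to the composite
\[
f\colon C_*(E_n)\to H_0(E_n)\to H_*(E_{n+c}).
\]
They consist of quasi-isomorphisms over $\QQ$, and of $(n+c-1)(p-2)$-equivalences over $\FF_p$.

Now take the zig-zag of Theorem A for $E_n$, which consists of quasi-isomorphisms if $n=1$. Each of its terms projects compatibly onto its degree zero homology $H_0(E_n)$. It therefore joins $f$ to
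\[
H_*(E_n)\to H_0(E_n)\to H_*(E_{n+c}).
\]
This is the map induced by the standard inclusion: for $n\geq2$ the bracket goes to zero for degree reasons, and for $n=1$ there is no higher homology. The smaller of the two ranges is the one stated.
\end{proof}

\appendix
\section{Polynomial cochains on pure braid groups}

We prove Proposition \ref{prop:good} by a version of the usual d\'evissage for good groups \cite[I.2.6]{Se}. By forgetting a strand, we can write a nontrivial finite product of pure braid groups as $\pi=F\rtimes\pi'$. Here $F$ is free on generators $x_1,\dots,x_k$, the group $\pi'$ is a similar product with one strand fewer, and $\pi'$ acts trivially on the abelianization of $F$ (see \cite{FR}). By induction, $\pi$ has a finite classifying space. So its homology is finite dimensional, and its cohomology commutes with direct sums of modules.

Call a $\kk[\pi]$-module \emph{unipotent} if each of its elements is killed by a power of $I$. Submodules, quotients and tensor products of unipotent modules are unipotent, and a nonzero unipotent module has nonzero invariants. Under right translation, $\OO(\pi)$ is unipotent and its invariants are the constants.

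\begin{lem}\label{lem:injective}
We have $H^j(\pi,\OO(\pi))=0$ for $j>0$.
\end{lem}

\begin{proof}
We use induction on the number of strands, starting from the trivial group. The augmentation ideal $J$ of $\kk[F]$ is a free left module on the elements $x_l-1$. So $H^*(F,\OO(F))$ is the cohomology of the two-term complex
\[
\OO(F)\to\OO(F)^k,\qquad f\mapsto\big((x_l-1)f\big)_l .
\]
This map is onto. A preimage of $(f_l)$ is defined by $f(1)=0$ and $f(\sum_l a_l(x_l-1))=\sum_l f_l(a_l)$, and it vanishes on $J^{j+1}$ if all the $f_l$ vanish on $J^j$.

Let $\pi$ act on $\OO(F)$, with $F$ acting by translation and $\pi'$ by conjugation. Both act trivially on each $J^j/J^{j+1}$, so this module is unipotent. Hence so is $W=\OO(F)\otimes\OO(\pi')$. By the previous paragraph, $H^*(F,W)$ is $\OO(\pi')$, in degree zero. The Hochschild-Serre spectral sequence and the induction hypothesis then show that $H^*(\pi,W)$ is $\kk$, in degree zero.

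It remains to see that $W\cong\OO(\pi)$. Choose a linear form $\epsilon$ on $W$ that is nonzero on $W^\pi$. Sending $w$ to the function $g\mapsto\epsilon(gw)$ gives a map of unipotent modules $W\to\OO(\pi)$ which is bijective on invariants. Its kernel has no nonzero invariants, so it vanishes. Since $H^1(\pi,W)=0$, the same is true of its cokernel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
The functions on $\pi^{m+1}$, for $m\geq0$, with the diagonal right translation action, form the standard resolution of $\kk$ by acyclic modules. The polynomial functions form a subcomplex. It is also a resolution, since it is preserved by the contracting homotopy that sets the first variable equal to $1$.

In the coordinates $(g_0g_1^{-1},\dots,g_{m-1}g_m^{-1},g_m)$, the module $\OO(\pi^{m+1})$ becomes $\OO(\pi^m)\otimes\OO(\pi)$, with $\pi$ acting only on the last factor. It is therefore acyclic by Lemma \ref{lem:injective}, and its invariants are $\OO(\pi^m)$. A map between acyclic resolutions of $\kk$ is a quasi-isomorphism on invariants. Here that map is the inclusion $\OO(\pi^\bullet)\subset C^\bullet(\pi,\kk)$.
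\end{proof}

\end{document}
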